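\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathbb U}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\title{A determinant formula for level lines of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the Gaussian free field in the unit disk the boundary value $b>0$ on an arc and $0$ elsewhere. We compute the probability that the level line joining the ends of the arc cuts the center off from the rest of the boundary. More generally, we express the left-passage probability and the Green's function of $\SLE_4(\rho_1,\dots,\rho_n)$, with force points on one side and arbitrary admissible real weights, as a Fredholm determinant and its first minor.
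\end{abstract}

Schramm~\cite{S} found the probability that chordal $\SLE_\kappa$ passes to the left of a given point. For $\SLE_\kappa(\rho)$, the force point turns his ordinary differential equation into a partial one, which has been solved in few cases. For $\rho=2$, a formula was predicted by Gamsa and Cardy~\cite{GC}. It was proved for $\kappa=8/3$ in~\cite{BJV}, and for $\kappa\le4$ by Lenells and Viklund~\cite{LV}. The latter paper also shows that the Green's function exists for $0\le\rho<8-\kappa$, and evaluates it at $\rho=2$. Dub\'edat~\cite{D1} derived ordinary differential equations for several fused curves, which correspond to even $\rho$. There are harmonic formulas for curves stopped when they disconnect the force point~\cite{BBH,Ky}, and there is numerical work~\cite{Na}. For the whole curve we know of no formula, at any $\kappa$, once $\rho$ is not an even integer. Here we settle the case $\kappa=4$: we find both the left-passage probability and the Green's function for every $\rho>-2$, and for any number of force points on one side.

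\medskip
Consider the Gaussian free field in the unit disk $\U$, with covariance normalized to behave like $-\log|x-y|$, and put $\lambda=\pi/2$. Fix $\alpha\in(0,2\pi)$ and $b>0$. Let the boundary value be $b$ on the arc
$$A=\{e^{ix}:0\le x\le\alpha\}$$
and $0$ on $\partial\U\setminus A$. The field has a level line joining the endpoints of $A$, with height $2\lambda$ on the side facing $A$ and height $0$ on the other side. (See~\cite{SS,WW} for level lines.) Let $\mathcal A$ be the event that this curve separates $0$ from $\partial\U\setminus A$. For real $N$, set
$$S_N(x,y)=\frac{\sin\bigl(N(x-y)/2\bigr)}{2\pi\sin\bigl((x-y)/2\bigr)}\,.$$

\begin{theorem}\label{disk}
With $N=b/\pi$,
$$\PP[\mathcal A]=1-\det(I-S_N)_{L^2[0,\alpha]}\,.$$
\end{theorem}

The determinant is a Fredholm determinant. When $N$ is an integer, it is the probability that a Haar distributed $N\times N$ unitary matrix has no eigenvalue in $A$. In the theorem, $N$ is any positive number.

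\medskip
The theorem can also be read as a statement about clusters. Attach to $A$ a one-sided restriction sample of exponent $N^2/4$, and add all the loops of an independent $\mathrm{CLE}_4$ that meet it. By~\cite{WeW}, the boundary of the resulting set has the law of our level line. The same curve is the scaling limit of the boundary of the positive clusters attached to $A$ for the free field on a metric graph~\cite{ALS}. Thus $\mathcal A$ is the event that the clusters attached to $A$, together with $A$, surround the origin. These facts will not be needed below.

\medskip
Theorem~\ref{disk} is a special case of a formula for $\SLE_4(\rho_1,\dots,\rho_n)$, whose definition we recall. Fix force points $v_n\le\dots\le v_1\le0$, where $0$ stands for $0^-$, and real weights satisfying
\begin{equation}\label{adm}
\rho_1+\dots+\rho_j>-2,\qquad j=1,\dots,n.
\end{equation}
This is the usual condition that keeps the process from reaching its continuation threshold. With $B$ a standard Brownian motion, let
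$$
dW_t=2\,dB_t+\sum_j\frac{\rho_j\,dt}{W_t-V^j_t},\qquad
dV^j_t=\frac{2\,dt}{V^j_t-W_t},\qquad
\partial_tg_t(z)=\frac2{g_t(z)-W_t},
$$
where $W_0=0$, $V_0^j=v_j$ and $g_0(z)=z$. These equations hold in integrated form for all time. Moreover, $V^n_t\le\dots\le V^1_t\le W_t$, and $V^1_t<W_t$ for almost every $t$~\cite[\S2.2]{MS}. The chain is a.s.\ generated by a simple curve $\eta$ in the closed upper half plane, which tends to $\infty$, avoids $(0,\infty)$, and misses any given $z\in\HH$~\cite{MS,WW}. It may touch the negative axis. Write $H_t$ for the unbounded component of $\HH\setminus\eta[0,t]$, and $\tau\le\infty$ for the time at which $z$ leaves $H_t$.

We say that $\eta$ {\bf passes to the left} of $z$ if $z$ lies in the component of $\HH\setminus\eta$ adjacent to $(0,\infty)$. Let $\Upsilon$ be half the conformal radius, seen from $z$, of the component of $\HH\setminus\eta$ that contains $z$.

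Given $z\in\HH$ and $v_n\le\dots\le v_1\le w$, define on $\C\setminus(-\infty,w]$, using principal branches,
$$h(q)=\prod_j(q-v_j)^{\rho_j/2},\qquad f(q)=(q-w)\,h(q).$$
Let $\Gamma$ be a path from $\bar z$ to $z$ in this domain. For $F=f$ or $F=h$, put
$$K_F(p,q)=\frac1{2\pi i}\,\frac{F(p)/F(q)-1}{p-q}\,,$$
which is holomorphic in both variables, and
$$D_F(\eps)=\sum_{k\ge0}\frac{(-\eps)^k}{k!}\int_{\Gamma^k}\det\bigl[K_F(q_i,q_j)\bigr]_{i,j=1}^k\,dq_1\cdots dq_k\,.$$
This is $\det(I-\eps K_F)$ on $\Gamma$. We also need the first Fredholm minor
$$M=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\Gamma^k}\det\bigl[K_f(p_i,q_j)\bigr]_{i,j=0}^k\,dq_1\cdots dq_k\,,$$
in which $p_0=z$, $q_0=\bar z$, and $p_i=q_i$ for $i\ge1$. Finally, let
$$\Theta=\arg(z-w)+\sum_j\frac{\rho_j}2\arg(z-v_j),\qquad H=2\pi i\,(\im z)\,e^{-i\Theta}M.$$
The series converge by Hadamard's inequality, and by Cauchy's theorem they do not depend on $\Gamma$. Both $D_F$ and $H$ are unchanged when an increasing real affine map is applied to all the points.

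\begin{theorem}\label{left}
Assume~\eqref{adm}, let $z\in\HH$, and take $w=0$. Then
$$\PP[\eta\text{ passes to the left of }z]=D_f(1).$$
\end{theorem}

\begin{theorem}\label{green}
Under the same assumptions,
$$\lim_{r\downarrow0}r^{-1/2}\,\PP[\Upsilon\le r]=\frac4\pi\,(\im z)^{-1/2}\,H.$$
\end{theorem}

Suppose that there is a single force point, at $0^-$. Put $N=1+\rho/2$ and $z=e^{i\theta}$, and take $\Gamma$ on the unit circle. Then $f(q)=q^N$, and
$$K_f(e^{ix},e^{iy})\,ie^{iy}=e^{i(N-1)(x-y)/2}\,S_N(x,y).$$
The exponential factor cancels in the determinants defining $D_f$, so that
\begin{equation}\label{fused}
D_f(\eps)=\Delta_N(\theta,\eps):=\det(I-\eps S_N)_{L^2[-\theta,\theta]}\,.
\end{equation}
For $\rho=0$ we get $D_f(1)=1-\theta/\pi$ and $H=\sin\theta$. For $\rho=2$ we get
$$D_f(1)=\frac{(\pi-\theta)^2-\sin^2\theta}{\pi^2},\qquad
H=\frac2\pi\sin\theta\,\bigl(\sin\theta+(\pi-\theta)\cos\theta\bigr),$$
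which are the formulas of~\cite{GC,LV} at $\kappa=4$, up to a reflection.

\begin{corollary}\label{cor}
Let $\rho>-2$ and $\theta=\arg z$.

{\rm(i)} Let $m\ge0$ be an integer and $N=m+1+\rho/2$. The probability that $\SLE_4(\rho;2m)$, with force points $0^-$ and $0^+$, passes to the left of $z$ is
$$\sum_{j=0}^m\frac{(-1)^j}{j!}\,\partial_\eps^j\Delta_N(\theta,\eps)\Big|_{\eps=1}.$$

{\rm(ii)} Let $P$ be this probability for $m=0$, viewed as a function of $x=\cot\theta$. Then $\sigma=(1+x^2)P'/P$ solves the following $\sigma$-form of Painlev\'e~VI:
$$\bigl((1+x^2)\sigma''\bigr)^2+4\sigma'(\sigma-x\sigma')^2+4(\sigma')^2(\sigma'+N^2)=0.$$
\end{corollary}

Set $\varphi=\arg(z-w)$ and $\theta=\arg(z-v_1)$, so that $0<\theta\le\varphi<\pi$. We evaluate the functions above along the process by substituting $(g_t(z),W_t,V_t)$ for $(z,w,v)$. The first lemma, and its proof by harmonic measure, are adapted from~\cite[Lemma~3]{S}.

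\begin{lemma}\label{side}
Almost surely, as $t\uparrow\tau$, the angle $\varphi$ tends to $0$ if $\eta$ passes to the left of $z$, and to $\pi$ otherwise.
\end{lemma}

\begin{proof}
Given $\eta$, the ratio $\varphi/\pi$ is the probability that a planar Brownian motion from $z$ leaves $H_t$ through the negative axis or the left side of $\eta[0,t]$. Run this motion until it leaves the component of $z$ in $\HH\setminus\eta$. Its path is compact. If $\tau=\infty$, then $\eta[t,\infty)$ misses the path for large $t$. If $\tau<\infty$, then a.s.\ the path does not end at $\eta(\tau)$. In both cases, for $t$ near $\tau$, the motion leaves $H_t$ at the end of this path. It does so through the positive axis or the right side of $\eta$ exactly when $\eta$ passes to the left of $z$. Bounded convergence gives the lemma.
\end{proof}

Let $\Upsilon_t=\im g_t(z)/|g_t'(z)|$. By the Carath\'eodory kernel theorem, $\Upsilon_t$ decreases to $\Upsilon$ as $t\uparrow\tau$.

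\begin{lemma}\label{mart}
For each $\eps\in\C$, the processes $D_f(\eps)$ and $\Upsilon_t^{-1/2}H$ are local martingales on $[0,\tau)$.
\end{lemma}

\begin{proof}
Write $x(p)=1/(p-w)$. Assume that $v_1<w$, and consider independent variables $p_1,\dots,p_k,q_1,\dots,q_k$ in $\C\setminus(-\infty,w]$. Define
$$\LL=2\partial_w^2+\sum_j\Bigl(\frac{\rho_j}{w-v_j}\,\partial_w+\frac2{v_j-w}\,\partial_{v_j}\Bigr)+\sum_i\bigl(2x(p_i)\partial_{p_i}+2x(q_i)\partial_{q_i}\bigr).$$
If $p$ and $q$ are among these variables, direct differentiation gives
\begin{equation}\label{basic}
\begin{gathered}
\partial_w\log f(p)=-x(p),\qquad \LL\log f(p)=0,\\
\LL(p-q)=2\bigl(x(p)-x(q)\bigr)=-2x(p)x(q)(p-q).
\end{gathered}
\end{equation}
In particular, $\LL\bigl(f(p)/f(q)\bigr)=2(x(p)-x(q))^2f(p)/f(q)$. Introduce the matrices $P=\mathrm{diag}\,x(p_i)$, $Q=\mathrm{diag}\,x(q_i)$, and
$$K_{ij}=K_f(p_i,q_j),\qquad Y_{ij}=\frac{x(p_i)x(q_j)}{2\pi i},\qquad X_{ij}=Y_{ij}\,\frac{f(p_i)}{f(q_j)}\,.$$
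Both $X$ and $Y$ have rank one. From~\eqref{basic} we obtain, entry by entry,
$$
\begin{gathered}
\partial_wK=X,\qquad PK-KQ=Y-X,\\
\LL K=P^2K+KQ^2-\bigl(P(X+Y)-(X+Y)Q\bigr).
\end{gathered}
$$
Let $R=\det K$ and $\delta=\tr P-\tr Q$. In $\partial_w^2R$, a term in which two different rows are differentiated has two proportional rows, and vanishes. Hence $\LL R=\tr(\adj K\cdot\LL K)$. We claim that
\begin{equation}\label{alg}
\tr\bigl(\adj K\cdot(P(X+Y)-(X+Y)Q)\bigr)=\delta^2R+2\delta\tr(\adj K\cdot X).
\end{equation}
Suppose first that $G=K^{-1}$ exists. Then $GP-QG=G(Y-X)G$ and $\tr GY-\tr GX=\delta$. The left side of~\eqref{alg}, divided by $R$, is therefore
$$\tr\bigl(G(Y-X)G(X+Y)\bigr)=(\tr GY)^2-(\tr GX)^2=\delta^2+2\delta\tr GX,$$
where the first equality uses that $X$ and $Y$ have rank one. To remove the assumption, take the $2k$ points distinct and regard the numbers $f(p_i)$ as free variables. Both sides of~\eqref{alg} are polynomials in them. Also $R\not\equiv0$, because $K$ is a multiple of a Cauchy matrix when they all vanish. So~\eqref{alg} holds for distinct points, and by continuity for all points. We conclude that
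\begin{equation}\label{pde}
\LL R=(\tr P^2+\tr Q^2-\delta^2)R-2\delta\,\partial_wR.
\end{equation}

Let $\LL_0$ be $\LL$ with its last sum replaced by $2x(z)\partial_z+2x(\bar z)\partial_{\bar z}$. This is the generator of $(g_t(z),W_t,V_t)$. Put $p_i=q_i$ in~\eqref{pde}. Then $\delta=0$, and the terms involving $q_i$ combine to
$$2x(q_i)\,\partial_{q_i}R-2x(q_i)^2R=\partial_{q_i}\bigl(2x(q_i)R\bigr).$$
After integration over $\Gamma^k$, the resulting boundary terms are exactly $2x(z)\partial_z+2x(\bar z)\partial_{\bar z}$ applied to the integral. Our series converge locally uniformly when $z,\bar z,w,v_j$ are allowed to be independent complex variables, also near $w=v_1$. So their sums are smooth and may be differentiated term by term. Thus $\LL_0D_f(\eps)=0$.

The same argument, with the additional pair $p_0=z$, $q_0=\bar z$, gives
$$\LL_0M=\bigl(x(z)^2+x(\bar z)^2-\delta^2\bigr)M-2\delta\,\partial_wM,\qquad\delta=x(z)-x(\bar z).$$
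The function $\mu=(\im z)^{1/2}e^{-i\Theta}$ satisfies, by~\eqref{basic},
$$\partial_w\mu=\tfrac12\delta\mu,\qquad\LL_0\mu=\bigl(\tfrac12\delta^2-x(z)x(\bar z)\bigr)\mu.$$
Consequently $\LL_0(\mu M)=\frac12\bigl(x(z)^2+x(\bar z)^2\bigr)\mu M$. Along the process,
$$d\log|g_t'(z)|=-\bigl(x(z)^2+x(\bar z)^2\bigr)dt,\qquad\Upsilon_t^{-1/2}H=2\pi i\,|g_t'(z)|^{1/2}\mu M.$$
Since $V^1_t<W_t$ for almost every $t$, It\^o's formula shows that neither process in the lemma has a drift.
\end{proof}

The main difficulty is that $\Gamma$ gets pinched between $w$ and $\infty$ as $\varphi\to\pi$. We avoid it by noting that $w$ enters the kernel only through a term of rank one. Let
$$\beta=\min\Bigl\{1,\;1+\tfrac12\min_j(\rho_1+\dots+\rho_j)\Bigr\},$$
which is positive by~\eqref{adm}.

\begin{lemma}\label{est}
Fix $\theta_0<\pi$. There is a constant $C$, depending only on $\theta_0$ and the weights, such that whenever $\theta\le\theta_0$ and $|\eps|\le2$,
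$$
\begin{gathered}
|D_f(\eps)-1|\le C\varphi,\qquad|D_f(\eps)-(1-\eps)D_h(\eps)|\le C(\pi-\varphi)^\beta,\\
|H-\sin\varphi|\le C\theta,\qquad|H|\le C(\sin\varphi)^\beta.
\end{gathered}
$$
\end{lemma}

\begin{proof}
By affine invariance we may take $v_1=0$ and $z=e^{i\theta}$, so $w\ge0$. Multiply $h$ by a constant to make $h(1)=1$. Note that
\begin{equation}\label{sine}
\sin\varphi=\frac{\sin\theta}{|z-w|}\ge\frac{\theta}{C(1+w)}\,.
\end{equation}
Let $\Gamma_0=\{e^{ix}:|x|\le\theta\}$ and $U=\{1/2<|q|<2,\ |\arg q|<(\theta_0+\pi)/2\}$. The point $(q-v_j)/(1-v_j)$ lies on the segment from $q$ to $1$. Hence $h$ and $1/h$ are bounded on compact subsets of $\C\setminus(-\infty,0]$, uniformly in the $v_j$. By Cauchy's formula, $K_h$ is uniformly bounded on $U\times U$.

For points $p_1,\dots,p_l$ and functions $u_1,\dots,u_l$, define
$$[p_1,\dots,p_l\mid u_1,\dots,u_l]=\sum_{k\ge0}\frac{(-\eps)^k}{k!}\int_{\Gamma_0^k}\det\Lambda\;dq_1\cdots dq_k\,.$$
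Here the columns of $\Lambda$ are the functions $u_1,\dots,u_l,K_h(\cdot,q_1),\dots,K_h(\cdot,q_k)$, evaluated at $p_1,\dots,p_l,q_1,\dots,q_k$. With $u=K_h(\cdot,\bar z)$, set
$$\Psi_1(p)=[p\mid h],\qquad\Psi_2(p)=[z,p\mid u,h],\qquad c=[z\mid u].$$
The functions $\Psi_1,\Psi_2$ are holomorphic in $\C\setminus(-\infty,0]$. Since $\Gamma_0$ has length $2\theta$, Hadamard's inequality gives, on $U$,
\begin{equation}\label{had}
D_h=1+O(\theta),\qquad\Psi_1=h+O(\theta),\qquad\Psi_2=O(1),\qquad c=O(1).
\end{equation}
Expansion along the row of $p$ yields
\begin{equation}\label{inteq}
\Psi_l(p)=\Psi_l^0(p)+\eps\int_{\Gamma_0}K_h(p,q)\Psi_l(q)\,dq,\qquad l=1,2,
\end{equation}
where $\Psi_1^0=D_h\,h$ and $\Psi_2^0=c\,h-\Psi_1(z)\,u$.

Now observe that
$$K_f(p,q)=K_h(p,q)+h(p)\,e(q),\qquad e(q)=\frac1{2\pi i\,h(q)(q-w)}\,.$$
Expand the determinants in $D_f$ and $M$ by linearity in the columns. At most one column can be proportional to $h$. Every integration that does not involve $e$ can be moved from $\Gamma$ to $\Gamma_0$. Writing $J(\Psi)=\int_\Gamma e(q)\Psi(q)\,dq$, we get
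\begin{equation}\label{rankone}
D_f=D_h-\eps J(\Psi_1),\qquad M=c+e(\bar z)\Psi_1(z)-J(\Psi_2),
\end{equation}
with $\eps=1$ understood in everything that concerns $M$.

\smallskip
Suppose first that $w\le3/2$. We have $J(h)=\varphi/\pi$. Also $|J(\Psi)|\le C\sup_U|\Psi|$ for every $\Psi$ holomorphic in $\C\setminus(-\infty,0]$. For $w\le2/3$ this is seen by taking $\Gamma=\Gamma_0$. For $w>2/3$, subtract from $\Psi/h$ its value at $w$. The constant contributes that value times $\varphi/\pi$. The remaining integrand has no pole at $w$, and is bounded by $C\sup_U|\Psi|$ on $\Gamma_0$.

It now follows from~\eqref{had} and~\eqref{rankone} that
$$D_f=1-\eps\varphi/\pi+O(\theta),\qquad M=\frac{1+O(\theta)}{2\pi i(\bar z-w)}+O(1).$$
As $\Theta=\varphi+O(\theta)$, the second relation gives $H=\sin\varphi+O(\theta)$. By~\eqref{sine}, $\theta\le C\sin\varphi$ in this range, and all four bounds follow.

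\smallskip
Suppose next that $w>3/2$. Put
$$I(\Psi)=\frac1{2\pi i}\int_{\Gamma_0}\frac{\Psi(q)\,dq}{q-w}\,,$$
which is $O(\theta/w)$ when $\Psi$ is bounded on $\Gamma_0$. The cycle $\Gamma-\Gamma_0$ winds once counterclockwise around $w$, so $J(\Psi_l)=I(\Psi_l/h)+\Psi_l(w)/h(w)$. Substituting~\eqref{inteq} at $p=w$, we find
$$J(\Psi_l)=\frac{\Psi_l^0(w)}{h(w)}+(1-\eps)\,I(\Psi_l/h)+\eps\,\frac{I(\Psi_l)}{h(w)}\,.$$
The numbers $r_j=(w-v_j)/(1-v_j)$ satisfy $w=r_1\ge\dots\ge r_n\ge r_{n+1}:=1$. Summation by parts gives
$$\log h(w)=\sum_j\frac{\rho_1+\dots+\rho_j}2\,\log\frac{r_j}{r_{j+1}}\ge(\beta-1)\log w.$$
Hence $J(\Psi_l)=\Psi_l^0(w)/h(w)+O(\theta w^{-\beta})$. For $l=1$, this and~\eqref{rankone} show that
$$D_f=(1-\eps)D_h+O(\theta w^{-\beta}).$$
For $l=2$ we use
$$\frac{u(w)}{h(w)}=-e(\bar z)+\frac1{2\pi i(\bar z-w)h(w)}=-e(\bar z)+O(w^{-\beta}).$$
The terms $c$ and $e(\bar z)\Psi_1(z)$ in~\eqref{rankone} cancel, leaving $M=O(w^{-\beta})$ and $H=O(\theta w^{-\beta})$. In the present range $\varphi\ge\pi/2$ and $\sin\varphi\le C\theta$, while~\eqref{sine} gives $\theta w^{-\beta}\le C(\sin\varphi)^\beta$. The four bounds follow again.
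\end{proof}

\begin{proof}[Proof of Theorem~\ref{left}]
Loewner's equation gives, for almost every $t<\tau$,
\begin{equation}\label{dtheta}
\frac{d\theta}{dt}=\frac2{W_t-V^1_t}\,\im\frac1{g_t(z)-W_t}<0.
\end{equation}
So Lemma~\ref{est} applies throughout $[0,\tau)$, with $\theta_0$ the initial value of $\theta$. For $|\eps|\le2$, the local martingale $D_f(\eps)$ of Lemma~\ref{mart} is therefore bounded, and its initial value is the expectation of its limit at $\tau$. Let $L$ be the event that $\eta$ does not pass to the left of $z$. Lemmas~\ref{side} and~\ref{est} identify the limit, and we obtain
\begin{equation}\label{rec}
D_f(\eps)=\PP[L^c]+\E\Bigl[\lim_{t\uparrow\tau}(1-\eps)D_h(\eps)\,;\,L\Bigr].
\end{equation}
Take $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{green}]
As is usual for this question~\cite{LW}, we use the conformal radius as the clock. Let $y=\im z$ and $s=\log(y/\Upsilon_t)$. Then $s$ runs over $[0,T)$, where $T=\log(y/\Upsilon)$ is a.s.\ finite. Subscripts will now refer to $s$. With $\xi=\im\bigl(1/(g_t(z)-W_t)\bigr)$, we have $ds=4\xi^2dt$, and~\eqref{basic} gives $d\Theta=-2\xi\,dB_t$. Thus $\Theta_s$ is a standard Brownian motion, as observed in~\cite{SS}. Continue it independently after time $T$.

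By~\eqref{dtheta} and the law of sines,
$$\frac{d\theta}{ds}=-\frac{\sin\theta}{2\sin\varphi\,\sin(\varphi-\theta)}\le-\frac{\sin\theta}2\,.$$
Hence $\theta_s\le Ce^{-s/2}$, and so $|\Theta_s-\varphi_s|\le Ce^{-s/2}$ for $s<T$.

The local martingale $e^{s/2}H_s$ is bounded on bounded time intervals. It tends to $0$ as $s\uparrow T$, by Lemmas~\ref{side} and~\ref{est}. Optional stopping gives $\E[H_s;T>s]=e^{-s/2}H_0$. Since $|H_s-\sin\varphi_s|\le Ce^{-s/2}$ and $\PP[T>s]\to0$, we deduce that
\begin{equation}\label{sinphi}
\lim_{s\to\infty}e^{s/2}\,\E[\sin\varphi_s\,;\,T>s]=H_0.
\end{equation}

Fix $\ell\ge1$. The probability that Brownian motion from $x\in(0,\pi)$ stays in $(0,\pi)$ for time $\ell$ is
$$\chi_\ell(x)=\frac4\pi\sum_{k\text{ odd}}\frac{e^{-k^2\ell/2}\sin kx}{k}=\frac4\pi\,e^{-\ell/2}\bigl(1+O(e^{-4\ell})\bigr)\sin x.$$
Condition on the past at time $s<T$, and let $a=Ce^{-s/2}$. If $T>s+\ell$, then $\Theta$ stays in $(-a,\pi+a)$ during $[s,s+\ell]$. Conversely, if $\Theta$ stays in $(2a,\pi-2a)$ during this interval, then $\varphi$ stays away from $0$ and $\pi$, and Lemma~\ref{side} forces $T>s+\ell$. The function $\chi_\ell(x)$, extended by zero in $x$, is Lipschitz in $(\ell,x)$ for $\ell\ge1/2$. By Brownian scaling, both of these events have conditional probability $\chi_\ell(\varphi_s)+O_\ell(a)$. Therefore
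$$\PP[T>s+\ell]=\frac4\pi\,e^{-\ell/2}\bigl(1+O(e^{-4\ell})\bigr)\,\E[\sin\varphi_s\,;\,T>s]+O_\ell(e^{-s/2})\,\PP[T>s].$$
Multiply by $e^{(s+\ell)/2}$, let $s\to\infty$ using~\eqref{sinphi}, and then let $\ell\to\infty$. This shows that $e^{s/2}\PP[T>s]\to4H_0/\pi$, which is the assertion with $r=ye^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Take a free field in $\HH$ with boundary values $\lambda$ on $(0,\infty)$ and $\lambda-2\lambda N$ on $(-\infty,0)$. For $1\le j\le m+1$, let $\eta_j$ be the level line from $0$ to $\infty$ of this field plus $2\lambda(j-1)$. We use the following facts from~\cite{WW}. The curve $\eta_j$ is an $\SLE_4(2N-2j;2j-2)$, and for $j\le m$ it stays in $\HH$ except at its ends. Given $\eta_1,\dots,\eta_j$, the curve $\eta_{j+1}$ is an $\SLE_4(2N-2j-2)$ in the domain to the left of $\eta_j$, with its force point at $0^-$. In particular, $\eta_{m+1}$ is the curve in the statement.

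Let $L_j$ be the event that $z$ is to the left of $\eta_j$, and let $L_0$ be the sure event. On $L_j$, let $\theta^{(j)}\le\theta$ be $\pi$ times the harmonic measure of $(-\infty,0)$ from $z$ in the domain to the left of $\eta_j$. If $m\ge1$, then along $\eta_1$ we have $D_h(\eps)=\Delta_{N-1}(\theta,\eps)$ by~\eqref{fused}. On $L_1$ the angle $\theta$ tends to $\theta^{(1)}$, by the argument of Lemma~\ref{side}. So~\eqref{rec} becomes
$$\Delta_N(\theta,\eps)=\PP[L_1^c]+(1-\eps)\,\E\bigl[\Delta_{N-1}(\theta^{(1)},\eps);L_1\bigr].$$
Applying this $m$ times gives
$$\Delta_N(\theta,\eps)=\sum_{j=0}^{m-1}(1-\eps)^j\,\PP[L_j\setminus L_{j+1}]+(1-\eps)^m\,\E\bigl[\Delta_{N-m}(\theta^{(m)},\eps);L_m\bigr].$$
The last expectation is holomorphic in $|\eps|<2$. By Theorem~\ref{left}, it equals $\PP[L_m\setminus L_{m+1}]$ at $\eps=1$. Thus the Taylor coefficients of $\Delta_N$ in $1-\eps$, of orders $0,\dots,m$, add up to $\PP[L_{m+1}^c]$.

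(ii) Here $P=\Delta_N(\theta,1)$. For positive integers $N$, the equation is the known one for the gap probability of the circular unitary ensemble~\cite{TW,WF}. The Fredholm series shows that $\Delta_N(\theta,1)$ is analytic for $|\theta|<\pi$, that it equals $1$ at $\theta=0$, and that its Taylor coefficients there are polynomials in $N$. Written in the variable $\theta$, the left side of the equation therefore has a Laurent expansion at $0$ whose coefficients are polynomials in $N$. They vanish at all positive integers, hence identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disk}]
Map $\U$ conformally onto $\HH$ so that $A$ goes to the negative axis. The harmonic measure of $A$ from $0$ is $\alpha/(2\pi)$, so the image $z$ of $0$ has argument $\alpha/2$. Subtract the field from $\lambda$. The new field has boundary value $\lambda$ on the positive axis and $-\lambda(1+\rho)$ on the negative axis, where $\rho=b/\lambda-2>-2$. Its level line is $\SLE_4(\rho)$ with force point $0^-$~\cite[Theorem~1.1.1]{WW}, and $1+\rho/2=b/\pi$. The event $\mathcal A$ fails exactly when this curve passes to the left of $z$. Theorem~\ref{left} and~\eqref{fused} complete the proof.
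\end{proof}

\bigskip\noindent{\bf Discussion.}
The link between $\SLE_4$ and isomonodromic deformations is due to Dub\'edat~\cite{D2}, building on Kenyon's work on double dimers~\cite{Ke}. He obtained local martingales by multiplying a tau function by the solution of a linear problem evaluated at the tip of the curve. The first formula in~\eqref{rankone} has this form. What is added here is a kernel that accommodates arbitrary real weights, together with bounds that identify the martingales with geometric quantities.

Theorem~\ref{disk} has a familiar limit. If $N\to\infty$ with $\alpha=2\pi s/N$, the rescaled kernels converge uniformly, so $1-\PP[\mathcal A]$ tends to the probability that the sine process has no point in $[0,s]$.

Two extensions are not achieved here. We have no formula for $\SLE_4(\rho_L;\rho_R)$ when neither weight is an even integer. We also have none for $\kappa\ne4$, where the identity $\LL\log f=0$, on which Lemma~\ref{mart} rests, fails.

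\end{document}
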